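\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\tp}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Nil}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ta}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KK}{\mathbf{k}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\ip}{\mathfrak{p}}
\newcommand{\iq}{\mathfrak{q}}
\newcommand{\inn}{\mathfrak{n}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
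\newcommand{\tr}{\triangleright}
\newcommand{\tl}{\triangleleft}
\newtheorem{thm}{Theorem}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{parag}{}[section]
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}
\title{On fusion of arbitrary solutions to the reflection equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\g$ be a semisimple Lie algebra and $q$ not a root of unity. We attach a universal K-matrix over $\U_q(\g)$ to every partial symmetry of the root datum. We prove that a compatible family of solutions to the constant reflection equation (RE), invertible or not, in any finite dimensional modules, comes from exactly one of these universal matrices, provided its entries generate a prime algebra. This computes all matrices produced by the fusion procedure of Donin, Kulish and Mudrov. For arbitrary coefficients we describe the fused matrices modulo a nilpotent ideal. For regular highest weights we decide when that ideal is unnecessary in high tensor powers.\\[12pt]
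{\small \underline{Key words}: reflection equation, fusion, universal K-matrix, Schur--Weyl duality.\\
\underline{AMS classification codes}: 17B37, 16T25.}
\end{abstract}

\section{Introduction}
Two compatible solutions $K$ and $K'$ to the reflection equation
$$R_{21}K_1RK_2=K_2R_{21}K_1R$$
can be fused into the matrix $R^{-1}K_1RK'_2$, which acts on the tensor product of the underlying modules. The construction goes back to \cite{MN,KSk}. Donin, Kulish and Mudrov \cite{DKM} proved that the fused matrices are again compatible solutions, so that one may iterate the procedure and project the result to submodules. Their theorem does not say which solutions are obtained. It leaves open whether a submodule is preserved, whether its projected matrix is non-zero, and how that matrix depends on the tensor power and on the projector. All this is clear for images of the universal K-matrix of \cite{DKM}, but it is pointed out there that no criterion for being such an image is available.

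Kolb and Stokman \cite{KSt} showed that an invertible numerical solution in the vector representation of $\U_q(sl_n)$ is universal after rescaling. Universal K-matrices were then constructed from quantum symmetric pairs \cite{BK,RV,AV} and related to fusion with spectral parameter \cite{LBG}. Regelskis and Vlaar \cite{RV} conjectured that the invertible numerical solutions in vector representations arise in this way. These works concern invertible matrices, whereas degenerate solutions are plentiful already for $gl_n$, \cite{Mu}. Without invertibility, the questions above can be answered when the R-matrices generate the centralizer of $\U_q(\g)$ in tensor powers. This is known for special modules \cite{Ha,LZ} and is false in general.

Here we answer them for all semisimple $\g$ and all finite dimensional modules, with no invertibility assumption. One universal K-matrix is not enough. We construct one for every isometry $\phi$ between sublattices of the weight lattice together with a set $J$ of simple roots which $\phi$ carries to simple roots. Suppose the entries of a compatible family $\{K^a\}$ generate a prime algebra. This is so for numerical matrices, for matrices over a domain, and for irreducible operator valued matrices. Our main result, Theorem \ref{main}, states that the family is, up to central factors $c_a$, the image of exactly one of these universal K-matrices. Hence it extends to a single family $\{K_\mu\}$ indexed by highest weights, and the fused matrices are
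$$K^{a_1\ldots a_n}=c_{a_1}\cdots c_{a_n}\bigoplus_\mu K_\mu\tp\theta|_{X^\mu},$$
where $\theta$ is an explicit numerical operator on the multiplicity spaces $X^\mu$. Non-trivial $\phi$ do occur for numerical solutions, even in type $E_8$.

For arbitrary coefficients, partial symmetries account for the fused matrices modulo a nilpotent ideal (Theorem \ref{nilp}). That ideal cannot be omitted in general. For regular highest weights, Theorem \ref{stable} says exactly when it can be omitted in all high tensor powers. It also says exactly when all high fusions commute with all intertwiners, for regular weights in any type and for all weights in simply laced types.

Notation and the relation between RE and Faddeev--Reshetikhin--Takhtajan (FRT) algebras are recalled in Section \ref{sPre}. The universal K-matrices are built in Section \ref{sUni}. Section \ref{sLoc} develops the main tool, a localization at a highest vector modelled on the local structure theorem of Brion, Luna and Vust \cite{BLV}. With it we classify invariant prime ideals in Section \ref{sPrime}. The fusion rules are given in Section \ref{sFus}, and Theorem \ref{stable} is proved in the Appendix.

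\section{Preliminaries}\label{sPre}
\begin{parag}[Quantum groups]
Let $\KK$ be an algebraically closed field of characteristic zero and $\N=\{0,1,\ldots\}$. Let $\g$ be a semisimple Lie algebra with simple roots $\Pi$, weight lattice $P$ and dominant weights $P^+$. The short roots of each simple factor have $(\al,\al)=2$. We fix $q\in\KK^\times$, not a root of unity, and a root of $q$ which defines $q^{(\mu,\nu)}$ for all $\mu,\nu\in P$. The operator $q^{h_\la}$ multiplies vectors of weight $\nu$ by $q^{(\la,\nu)}$. The Hopf algebra $\U=\U_q(\g)$ has generators $E_\al,F_\al,q^{\pm h_\al}$, $\al\in\Pi$, with
$$\Delta E_\al=E_\al\tp q^{h_\al}+1\tp E_\al,\qquad \Delta F_\al=F_\al\tp1+q^{-h_\al}\tp F_\al .$$
For $J\subset\Pi$, those with $\al\in J$ generate the subalgebra $\U_J$. See \cite{Ja} for standard facts.

Modules are finite dimensional and of type 1. They are semisimple and have the classical characters. The dual of a module is regarded as a right module, and a covector \emph{has weight} $\nu$ if it kills all other weight spaces. The simple module $V_\mu$ has highest vector $v_\mu$ and highest covector $\xi_\mu$, with $\langle\xi_\mu,v_\mu\rangle=1$. We write $X=\bigoplus_\mu V_\mu\tp X^\mu$, where $X^\mu\subset X$ is the space of singular vectors of weight $\mu$. The R-matrix is
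\begin{equation}\label{R}
R=q^{H}\sum_{\bt\in\N\Pi}\Theta_\bt,\qquad \Theta_\bt\in\U^+_\bt\tp\U^-_{-\bt},\quad\Theta_0=1,\quad\Theta_\al=(q_\al-q_\al^{-1})E_\al\tp F_\al ,
\end{equation}
where $q_\al=q^{(\al,\al)/2}$ and $q^H$ acts by $q^{(\mu,\nu)}$ on a pair of vectors of weights $\mu,\nu$. The $\Theta_\bt$ with $\bt\in\N J$ are those of $\U_J$. In each formula $R$ is evaluated in the modules on which it acts, and $\hat R$ is $R$ followed by the flip.
\end{parag}

\begin{parag}[RE data]\label{blocks}
An \emph{RE data} with coefficients in an algebra $\A$ is a family of matrices $K^a\in\Hom(V_{\la_a},V_{\la'_a})\tp\A$, $a\in I$, such that
\begin{equation}\label{re}
R_{21}K^a_1RK^b_2=K^b_2R_{21}K^a_1R,\qquad a,b\in I.
\end{equation}
In \cite{DKM} the matrices are square and the modules are arbitrary. That case is included in ours. Indeed, decompose the modules into simple ones and cut the matrices into blocks. Since $R$ commutes with intertwiners in each leg, (\ref{re}) holds for the matrices if and only if it holds for all pairs of blocks.

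A word $\ba=a_1\ldots a_n$ in $I$ has a degree $d$ in the free abelian group $\Z^{(I)}$. Put $\la(d)=\sum d_a\la_a$, $X_\ba=\bigotimes_i V_{\la_{a_i}}$ and $X'_\ba=\bigotimes_i V_{\la'_{a_i}}$. The \emph{fused matrices} are defined inductively by
$$K^{\ba b}=R^{-1}K^\ba_1RK^b_2,\qquad K^\ba\in\Hom(X_\ba,X'_\ba)\tp\A .$$
Fusion also commutes with cutting into blocks.
\end{parag}

\begin{parag}[Quasi-commutative algebras]
By a \emph{bimodule algebra} we mean a graded algebra $\B$ with commuting left and right degree preserving actions $\tr,\tl$ of $\U$, such that the unit and the multiplication are equivariant and $\B$ is a sum of bimodules $V_{\mu'}^*\tp V_\mu$. An \emph{invariant} subspace is a graded sub-bimodule.

A matrix $T\in\Hom(X,X')\tp\B$ is \emph{covariant} if $x\tr T=Tx$ and $T\tl x=xT$ for $x\in\U$. If $\xi$ and $v$ have weights $\nu'$ and $\nu$, the entry $\langle\xi,Tv\rangle$ is said to have weight $(\nu',\nu)$. A \emph{top vector} is a non-zero homogeneous weight vector $g\in\B$ with $E_\al\tr g=g\tl F_\al=0$ for all $\al$. If its weight is $(\mu',\mu)$, there is a unique covariant $T_g\in\Hom(V_\mu,V_{\mu'})\tp\B$ with $\langle\xi_{\mu'},T_gv_\mu\rangle=g$. An invariant subspace is determined by its top vectors.

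Let $D$ be any of the operators $E_\al\tr$, $F_\al\tr$, $\tl E_\al$, $\tl F_\al$. For weight vectors $x,y$,
\begin{equation}\label{leib}
D(xy)=\kappa_1D(x)y+\kappa_2\,xD(y),\qquad\kappa_1,\kappa_2\in\KK^\times.
\end{equation}
Hence the left annihilator of an invariant subspace is invariant.

The algebra $\B$ is \emph{quasi-commutative} if any two covariant matrices satisfy
\begin{equation}\label{rtt}
RT_1T'_2=T'_2T_1R.
\end{equation}
Then $YY'=Y'Y$ for invariant subspaces, so invariant one-sided ideals are two-sided.
\begin{lemma}\label{top}
Top vectors $g,h$ of weights $(\mu',\mu)$, $(\nu',\nu)$ in a quasi-commutative algebra commute, and $gh=0$ unless $(\mu',\nu')=(\mu,\nu)$.
\end{lemma}
\begin{proof}
The highest entry of (\ref{rtt}) for $T_g,T_h$ reads $gh=q^mhg$ with $m=(\mu,\nu)-(\mu',\nu')$. By symmetry $hg=q^mgh$, and $q^{2m}=1$ only for $m=0$.
\end{proof}
\end{parag}

\begin{parag}[Twist]
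We use the following construction, see \cite{Mj,DM} and \cite[Section 5]{DKM}. A Drinfeld twist turns every bimodule algebra $\B$, functorially, into another associative algebra $\tilde\B$ on the same space. If covariant matrices $T,T'$ are denoted by $K,K'$ when regarded over $\tilde\B$, then
\begin{equation}\label{twist}
T_1T'_2=R^{-1}K_1RK'_2 .
\end{equation}
The twist acts invertibly on $Y\tp Y'$ for invariant subspaces $Y,Y'$. So $YY'$ is the same for both multiplications, and $\B$ and $\tilde\B$ have the same invariant ideals.

The FRT algebra $\F$ of the family $(\la'_a,\la_a)_{a\in I}$ is generated by the entries of covariant matrices $T^a\in\Hom(V_{\la_a},V_{\la'_a})\tp\F$ subject to (\ref{rtt}) for all pairs $T^a,T^b$. It is graded by $\Z^{(I)}$ and is quasi-commutative by the hexagon identities. Put $T^\ba=T^{a_1}_1\cdots T^{a_n}_n$. For any one word $\ba$ of degree $d$, the component $\F_d$ consists of the elements $\omega(T^\ba)$, $\omega\in\Hom(X_\ba,X'_\ba)^*$.

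The twist of a tensor algebra is free on the same generators, and (\ref{twist}) converts (\ref{rtt}) into (\ref{re}). Thus an RE data is the same as a homomorphism
\begin{equation}\label{pi}
\pi\colon\tilde\F\to\A,\qquad\text{and}\qquad K^\ba=\pi(T^\ba).
\end{equation}
\end{parag}

\section{Partial symmetries and universal K-matrices}\label{sUni}
\begin{parag}
The combinatorial datum is the following.
\begin{definition}
A \emph{partial symmetry} $\tau=(\Lambda,J,\phi)$ consists of a subgroup $\Lambda\subset P$, a subset $J\subset\Pi\cap\Lambda$, and an isometric homomorphism $\phi\colon\Lambda\to P$ with $\phi(J)\subset\Pi$. We put $\Lambda^+=\{\mu\in\Lambda\mid\mu,\phi\mu\in P^+\}$.
\end{definition}
\noindent
The triples $(J,\phi J,\phi|_J)$ are the generalized Belavin--Drinfeld triples of \cite{Sch}. They also appear in the classification of Lagrangian subalgebras of $\g\oplus\g$, \cite{Ka}.

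The map $\phi$ induces a Hopf algebra isomorphism $\U_J\to\U_{\phi J}$. For $\mu\in\Lambda^+$, the weight spaces of $V_\mu$ with weights in $\mu-\N J$ form the simple $\U_J$-module $V_\mu^J=\U_Jv_\mu$. Let $\theta_\mu\colon V_\mu\to V_{\phi\mu}$ be the isomorphism $V^J_\mu\to V_{\phi\mu}^{\phi J}$, $v_\mu\mapsto v_{\phi\mu}$, extended by zero on the other weight spaces. It is characterized by
\begin{equation}\label{theta}
\theta_\mu v_\mu=v_{\phi\mu},\qquad\theta_\mu F_\al=F_{\phi\al}\theta_\mu\quad(\al\in J),\qquad\theta_\mu F_\al=0\quad(\al\notin J).
\end{equation}
\begin{lemma}\label{dec}
Let $\mu_1,\ldots,\mu_n\in\Lambda^+$, and let $\theta=\bigotimes\theta_{\mu_i}$ map $X=\bigotimes V_{\mu_i}$ to $X'=\bigotimes V_{\phi\mu_i}$. For $\mu\in\sum\mu_i-\N J$ it restricts to a bijection $X^\mu\to X'^{\phi\mu}$. Moreover,
$$\theta=\bigoplus_\mu\theta_\mu\tp\theta|_{X^\mu},$$
where the sum is over $\mu\in\sum\mu_i-\N J$ with $X^\mu\ne0$, and the other isotypic components go to zero. For $n=2$ one has $R\theta=\theta R$.
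\end{lemma}
\begin{proof}
The space $X^J=\bigotimes V^J_{\mu_i}$ is the sum of the weight spaces with weights in $\sum\mu_i-\N J$. The map $\theta$ kills the other weight spaces and is an isomorphism $X^J\to X'^{\phi J}$ over $\U_J\to\U_{\phi J}$. The $E_\al$ with $\al\notin J$ kill $X^J$, so the singular vectors of $\U_J$ in $X^J$ are singular for $\U$. Hence $X^J=\bigoplus V_\mu^J\tp X^\mu$ over the indicated $\mu$, and likewise for $X'$. This gives the first two claims. Finally, $R$ preserves weights, only the $\Theta_\bt$ with $\bt\in\N J$ act on $X^J$, and $\phi$ is isometric.
\end{proof}
\noindent
All sums of this form below have the same range.
\end{parag}

\begin{parag}[Universal K-matrices]
Linear functions on $\U\tp\U$ form an algebra under convolution, with the actions $(u\tr w\tl u')(x,y)=w(u'x,yu)$. For $\mu\in\Lambda^+$ consider the covariant matrix $\Ta_\mu(x,y)=x\theta_\mu y$. Its entries span a simple bimodule $W_\mu\simeq V^*_{\phi\mu}\tp V_\mu$.
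\begin{propn}
The space $\Oc_\tau=\bigoplus_{\mu\in\Lambda^+}W_\mu$ is a quasi-commutative bimodule algebra, trivially graded. In the notation of Lemma \ref{dec},
\begin{equation}\label{prod}
(\Ta_{\mu_1})_1\cdots(\Ta_{\mu_n})_n=\bigoplus_\mu\Ta_\mu\tp\theta|_{X^\mu}.
\end{equation}
\end{propn}
\begin{proof}
The value of the left-hand side at $(x,y)$ is $x\theta y$. Apply Lemma \ref{dec}, and use that $\hat R$ commutes with $x$ and $y$.
\end{proof}
\begin{definition}
The \emph{universal K-matrix of type} $\tau$ is the family $\{\K_\mu\}_{\mu\in\Lambda^+}$ of the matrices $\Ta_\mu$ regarded over $\tilde\Oc_\tau$.
\end{definition}
\noindent
By (\ref{twist}) it is an RE data, and (\ref{prod}) gives its fused matrices.
\begin{example}
For $\tau=(P,\Pi,\id)$ the algebra $\Oc_\tau$ is the quantized function algebra on the simply connected group. Then $\K$ is the universal K-matrix of \cite{DKM}, and (\ref{prod}) is its characteristic equation $(\Delta\tp\id)(\K)=R^{-1}\K_1R\K_2$. For $\tau=(P,J,\id)$ one gets the degenerations of that algebra attached by Ganev \cite{Ga} to the strata of the quantum wonderful compactification.
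\end{example}
\end{parag}

\begin{parag}
Return to the family $(\la'_a,\la_a)_{a\in I}$. Suppose $\la_a\in\Lambda$ and $\phi\la_a=\la'_a$ for all $a$. Take central invariant variables $t_a$ carrying the grading. The assignment $T^a\mapsto t_a\Ta_{\la_a}$ defines a homomorphism $\Psi_\tau\colon\F\to\Oc_\tau[t_a^{\pm1}]$. Its kernel $\ip_\tau$ is described by
\begin{equation}\label{ker}
\omega(T^\ba)\in\ip_\tau\iff\omega(\U\theta_\ba\U)=0,\qquad\theta_\ba=\theta_{\la_{a_1}}\tp\cdots\tp\theta_{\la_{a_n}}.
\end{equation}
By (\ref{prod}), its image is
$$\B_\tau=\bigoplus_{(d,\mu)\in M_\tau}t^dW_\mu,$$
where the monoid $M_\tau$ consists of the pairs $(d,\mu)$ such that $\mu\in\la(d)-\N J$ and $X_\ba^\mu\neq0$ for a word $\ba$ of degree $d$.

We call such a $\tau$ \emph{adapted} if $\Lambda$ is generated by $J$ and the $\la_a$, and no connected component of $J$ is orthogonal to all $\la_a$. Deleting such components and shrinking $\Lambda$ changes neither the $\theta_{\la_a}$ nor $\ip_\tau$. An adapted $\tau$ is determined by $\phi|_J$, so there are finitely many of them.
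\begin{lemma}\label{span}
If $\tau$ is adapted, $M_\tau$ generates the group
$\Gamma_\tau=\{(d,\mu)\in\Z^{(I)}\times\Lambda\mid\mu-\la(d)\in\Z J\}$.
\end{lemma}
\begin{proof}
Words of length one account for the $\la_a$. So it suffices to obtain $(0,\nu)$ for those $\nu\in\Z J$ which are dominant for $J$, since they generate $\Z J$. Multiplicities may be computed for the Lie algebra $\g_J$. Choose $\ba$ such that $X_\ba^J$ is faithful for $\g_J$. Replacing $\ba$ by a power, we may assume that $X^J_\ba$ also contains the trivial module. Every simple module of the adjoint group, in particular that of highest weight $\nu$, occurs in some tensor power of $X_\ba^J$. The trivial module occurs in the same power. The corresponding two elements of $M_\tau$ differ by $(0,\nu)$.
\end{proof}
\end{parag}

\section{Localization at a top vector}\label{sLoc}
\begin{parag}
In this section $\B$ is a quasi-commutative bimodule algebra and $f\in\B$ is a top vector of weight $(\la',\la)$.
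\begin{lemma}\label{tor}
The set $\Tor_f=\{x\in\B\mid f^mx=0\text{ for some }m\}$ is an invariant ideal, and $f$ is not a zero divisor in $\B/\Tor_f$.
\end{lemma}
\begin{proof}
The set $\Tor_f$ is a right ideal spanned by homogeneous weight vectors. By (\ref{R}) and (\ref{rtt}), the weight entries of the row $\xi_{\la'}T_f$ and of the column $T_fv_\la$ commute with $f$ up to powers of $q$. So the same holds for $D(f^m)\in\KK f^{m-1}D(f)$, with $D$ as in (\ref{leib}). If $f^mx=0$ for a weight vector $x$, then $f^mD(f^mx)=0$ gives $f^{2m}D(x)=0$. Thus $\Tor_f$ is an invariant ideal. Likewise the set of $x$ with $xf^m=0$ for some $m$ is invariant. The two sets have the same top vectors by Lemma \ref{top}, so they coincide.
\end{proof}
\end{parag}

\begin{parag}
For the rest of the section assume that $f$ is not a zero divisor. Let $\Pi_0$ and $\Pi_0'$ be the sets of simple roots orthogonal to $\la$ and to $\la'$. A vector of weight $(\nu',\nu)$ in the isotypic component of $V^*_{\mu'}\tp V_\mu$ has \emph{depth}
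$$e=(\la',\mu'-\nu')+(\la,\mu-\nu)\in\N .$$
Let $\B_{\le e}$ be the span of the vectors of depth at most $e$.
\begin{propn}\label{slice}
The powers of $f$ form an Ore set. The centralizer of $f$ in $\B[f^{-1}]$ is $Z=\bigcup_k\B_{\le0}f^{-k}$. There is an algebra homomorphism $\chi\colon\B[f^{-1}]\to Z$ which is the identity on $Z$ and preserves degrees and weights. The left action of $\U_{\Pi_0}$ and the right action of $\U_{\Pi'_0}$ extend to $\B[f^{-1}]$ and commute with $\chi$. Every weight $(\nu',\nu)$ of $Z$ satisfies
\begin{equation}\label{bal}
(\la',\nu')=(\la,\nu).
\end{equation}
\end{propn}
\begin{proof}
Let $g$ be a top vector of weight $(\mu',\mu)$, and let $x=\langle\xi,T_gv\rangle$ have weight $(\nu',\nu)$ and depth $e$. The isotypic components of $fx$ and $xf$ have highest weights $(\la'+\mu'-\bt',\la+\mu-\bt)$, where $\la'-\bt'$ and $\la-\bt$ are weights of $V_{\la'}$ and $V_\la$. Their depths are $e-(\la',\bt')-(\la,\bt)$. Since $|\la-\bt|\le|\la|$, we have $(\la,\bt)>0$ for $\bt\ne0$, and similarly for $\bt'$. So modulo $\B_{\le e-1}$ only the components with $\bt=\bt'=0$ remain. They are
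$$\langle(\xi_{\la'}\tp\xi)\iota,\,T_{fg}\,p(v_\la\tp v)\rangle\quad\text{and}\quad\langle(\xi\tp\xi_{\la'})\iota,\,T_{gf}\,p(v\tp v_\la)\rangle,$$
where $\iota$ and $p$ denote the embeddings of and projections to the highest summands, normalized on highest vectors. Here $fg=gf$, $p\hat R=q^{(\la,\mu)}p$ and $\hat R\iota=q^{(\la',\mu')}\iota$. By (\ref{R}),
$$\hat R(v_\la\tp v)=q^{(\la,\nu)}v\tp v_\la,\qquad(\xi_{\la'}\tp\xi)\hat R=q^{(\la',\nu')}\xi\tp\xi_{\la'}.$$
Therefore the first component is $q^{-e}$ times the second. We conclude that multiplication by $f$ on either side preserves the filtration, and
\begin{equation}\label{comm}
fx-q^{-e}xf\in\B_{\le e-1}\qquad\text{for all }x\in\B_{\le e}.
\end{equation}

Let $l$ and $r$ be the left and right multiplications by $f$. Then $\prod_{j=0}^e(l-q^{-j}r)$ kills $\B_{\le e}$. Hence $f^{e+1}x\in\B f$ and $xf^{e+1}\in f\B$, which gives the Ore condition. It also follows that conjugation by $f$ is diagonalizable on $\B[f^{-1}]$ with eigenvalues among $q^{-j}$, $j\in\N$. The eigenspaces form an $\N$-grading of the algebra. Let $\chi$ be the projection to its zero component $Z$.

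By (\ref{comm}), $\B_{\le0}\subset Z$, and $xf\in\B_{\le e-1}$ for $x\in Z\cap\B_{\le e}$ with $e>0$. This gives the description of $Z$. Equality (\ref{bal}) holds for top vectors by Lemma \ref{top}, hence for $\B_{\le0}$ and for $Z$. Finally, $\U_{\Pi_0}$ and $\U_{\Pi'_0}$ act trivially on $f$, so their actions commute with $l$ and $r$.
\end{proof}
\end{parag}

\begin{parag}
For a top vector $g$ of weight $(\mu',\mu)$ put $S_g=\chi(T_g)$, and put $S=f^{-1}S_f$. These matrices satisfy (\ref{rtt}). By (\ref{bal}),
\begin{equation}\label{S0}
q^{h_{\la'}}S_g=S_gq^{h_\la},\qquad Sv_\la=v_{\la'},\qquad\xi_{\la'}S=\xi_\la .
\end{equation}
The \emph{level} of a weight $\la-\bt$ of $V_\la$ is the sum of the coefficients of $\bt$ at the roots outside $\Pi_0$. Levels in $V_{\la'}$ are defined using $\Pi'_0$. Only the highest weight has level zero.
\begin{lemma}\label{level}
Let $\al\notin\Pi_0$, and write $SF_\al v_\la=\sum_ku_k\tp s_k$ in a basis of vectors $u_k$ of weights $\la'-\bt_k$. There are $y_k\in\U^-_{-\bt_k}$ such that
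\begin{equation}\label{SF}
S_gF_\al=\sum_k(y_k\tp s_k)S_g\qquad\text{for all }g.
\end{equation}
The matrix $S$ preserves levels, and its entries lie in the subalgebra generated by the entries of its level one block.
\end{lemma}
\begin{proof}
Contract the first leg of $RS_1(S_g)_2=(S_g)_2S_1R$ with $\xi_{\la'}$ and $F_\al v_\la$. By (\ref{R}) and (\ref{S0}), the right-hand side becomes $\kappa S_gq^{h_\la}F_\al$, where $\kappa=q^{(\la,\al)}-q^{-(\la,\al)}\ne0$. On the left, $(\xi_{\la'}\tp1)R(u_k\tp1)$ lies in $q^{h_{\la'}}\U^-_{-\bt_k}$. Cancelling the Cartan factor by (\ref{S0}) we get (\ref{SF}). The term with $\bt_k=0$ is absent, by (\ref{S0}). For $\al\in\Pi_0$ we have instead $SF_\al=F_\al\tr S$. Induction over monomials in the $F_\al$ applied to $v_\la$ shows that $S$ does not lower the level of vectors.

Next let $\al\notin\Pi'_0$, and contract the second leg of $RS_1S_2=S_2S_1R$ with $\xi_{\la'}E_\al$ and $v_\la$. In the same way we get
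$$q^{h_{\la'-\al}}E_\al S=\sum_ks'_kS\,q^{h_{\la-\gamma_k}}x_k,\qquad s'_k\in Z,\quad x_k\in\U^+_{\gamma_k},$$
where each $\la-\gamma_k$ has positive level. For $\al\in\Pi'_0$ we have $E_\al S=S\tl E_\al$. So $S$ does not lower the level of covectors either, and hence preserves levels.

Consequently the $s_k$ in (\ref{SF}) belong to the level one block. The subalgebra generated by that block is stable under $F_\al\tr$, $\al\in\Pi_0$, so the first induction proves the last claim.
\end{proof}
Call $f$ \emph{full} if $\mu\perp\Pi_0$ and $\mu'\perp\Pi'_0$ for the weight $(\mu',\mu)$ of every top vector. This is automatic when $\la$ and $\la'$ are regular.
\begin{corollary}\label{full}
Let $f$ be full. Then $Z$ is commutative, and each of its non-zero homogeneous weight vectors is a top vector times a power of $f$. There are $z_{\bt\al}\in Z$, $\al,\bt\in\Pi$, of degree zero and weight $(-\bt,-\al)$, such that for all top vectors $g$
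\begin{equation}\label{z}
S_gv_\mu=g\,v_{\mu'},\qquad S_gF_\al=\sum_{\bt\in\Pi}z_{\bt\al}F_\bt S_g .
\end{equation}
\end{corollary}
\begin{proof}
Fullness gives $(\la,\mu-\nu)>0$ for every weight $\nu\ne\mu$ of $V_\mu$, and likewise for $\mu'$. So $\B_{\le0}$ is spanned by top vectors. This proves the claims on $Z$ and, with (\ref{bal}), the first formula. It also shows that $\U_{\Pi_0}$ and $\U_{\Pi'_0}$ act trivially on $Z$. Thus $S_gF_\al=0$ for $\al\in\Pi_0$, and we take $z_{\bt\al}=0$ in this case. Similarly $E_\gamma S=0$ for $\gamma\in\Pi'_0$. The covectors of level one are spanned by $\xi_{\la'}E_\bt E_{\gamma_1}\cdots E_{\gamma_j}$ with $\gamma_i\in\Pi'_0$. Hence $s_k=0$ in (\ref{SF}) unless $\bt_k$ is a simple root.
\end{proof}
\end{parag}

\section{Invariant prime ideals}\label{sPrime}
\begin{parag}
A proper invariant ideal is called \emph{$\U$-prime} if, whenever it contains a product of two invariant ideals, it contains one of them. The next proof uses the argument by which $q$-skew derivations preserve the prime radical, cf.\ \cite{GL}.
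\begin{lemma}\label{reg}
If the zero ideal of a quasi-commutative algebra $\B$ is $\U$-prime, then no top vector $f$ is a zero divisor.
\end{lemma}
\begin{proof}
Suppose first that $f^m=0$. Let $c=\langle\xi_-,T_fv_\la\rangle$, where $\xi_-$ is the lowest covector. By (\ref{R}) and (\ref{rtt}), $c$ commutes with every weight vector up to a power of $q$. Also $c^m\in f^m\tl\U=0$. So $c\B$ is a nilpotent ideal spanned by weight vectors.

Let $\inn$ be any ideal spanned by weight vectors with $\inn^k=0$. By (\ref{leib}), $\inn+D\inn$ is an ideal. For weight vectors $x_i\in\inn$,
$$0=D^k(x_1\cdots x_k)\equiv\kappa\,D(x_1)\cdots D(x_k)\pmod{\inn},$$
where $\kappa$ is a power of $q$ times $[k]_{q_\al}!\ne0$. Hence $\inn+D\inn$ is nilpotent. Starting from $c\B$, after finitely many such steps we reach a nilpotent ideal containing all entries of $T_f$. These generate a non-zero invariant ideal, a contradiction.

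Thus $f$ is not nilpotent. Let $Y\subset\Tor_f$ be a finite dimensional invariant subspace. Its left annihilator is an invariant ideal containing a power of $f$, hence is non-zero. It kills the invariant ideal $Y\B$, so $Y=0$. Now apply Lemma \ref{tor}.
\end{proof}
\end{parag}

\begin{parag}
If an ideal of $\F$ contains the entries of some $T^a$, we may delete those $a$ from $I$. So the following describes all $\U$-prime ideals.
\begin{thm}\label{primes}
The map $\tau\mapsto\ip_\tau$ is a bijection from adapted partial symmetries onto the $\U$-prime ideals of $\F$ modulo which no $T^a$ vanishes.
\end{thm}
\begin{proof}
Invariant subspaces of $\B_\tau$ are sums of components $t^dW_\mu$, and $W_\mu W_\nu\supset W_{\mu+\nu}$. So $\ip_\tau$ is $\U$-prime. The degrees and weights of the top vectors of $\B_\tau$ are $d$ and $(\phi\mu,\mu)$, with $(d,\mu)\in M_\tau$. By Lemma \ref{span} they determine $\Gamma_\tau$ and $\phi$, hence $\tau$.

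Conversely, let $\ip$ be an ideal as in the statement and $\B=\F/\ip$. By Lemma \ref{reg}, products of top vectors of $\B$ are top vectors. By Lemma \ref{top}, $|\nu'|=|\nu|$ for all $(\nu',\nu)$ in the group generated by their weights. The form is positive definite, so this group is $\{(\phi\nu,\nu)\mid\nu\in\Lambda\}$ for an isometric homomorphism $\phi$ on a subgroup $\Lambda\subset P$. In particular $\phi\la_a=\la'_a$.

A suitable finite product $f$ of top vectors is full. Apply Corollary \ref{full}. If $z_{\bt\al}\ne0$, its weight shows that $\al\in\Lambda$ and $\bt=\phi\al$. Let $J$ be the set of $\al$ for which this happens. Then $\tau=(\Lambda,J,\phi)$ is a partial symmetry. Put $z_\al=z_{\phi\al,\al}$ for $\al\in J$ and $z_\al=0$ otherwise, and write $z^\gamma=\prod z_\al^{m_\al}$ for $\gamma=\sum m_\al\al$. Comparison of (\ref{z}) with (\ref{theta}) gives
\begin{equation}\label{Sg}
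S_gu=g\,z^\gamma\,\theta_\mu u\qquad\text{for $u\in V_\mu$ of weight }\mu-\gamma .
\end{equation}

Let $h$ be a top vector of $\F$ of degree $d$ and weight $(\mu',\mu)$. By complete reducibility $h=\omega(T^\ba)$ with $\omega=\sum_i\langle\xi_i,\,\cdot\,u_i\rangle$, where $u_i\in X_\ba^\mu$ and the $\xi_i$ are singular covectors of weight $\mu'$. The image of $h$ in $\B$ is fixed by $\chi$. By (\ref{Sg}) it equals
$$g_{a_1}\cdots g_{a_n}\,z^{\la(d)-\mu}\,\omega(\theta_\ba),$$
where $g_a\in\B$ is the highest entry of $T^a$. If $\omega(\theta_\ba)\neq0$, then $\la(d)-\mu\in\N J$ and the other factors are not zero divisors. So $h\in\ip$ if and only if $\omega(\theta_\ba)=0$. By (\ref{prod}), the same condition is equivalent to $\Psi_\tau(h)=0$. Hence $\ip=\ip_\tau$, and we may replace $\tau$ by an adapted partial symmetry.
\end{proof}
\end{parag}

\begin{parag}
The first claim below is proved as for quantized function algebras, cf.\ \cite[Chapter I.8]{BG}.
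\begin{propn}\label{noeth}
Let $I$ be finite. Then $\F$ is left and right noetherian, and every proper invariant ideal $\ia$ contains a finite product of $\U$-prime ideals containing $\ia$. In particular, the intersection $\Nil$ of all $\U$-prime ideals is nilpotent.
\end{propn}
\begin{proof}
Take as generators the entries of the $T^a$ in weight bases. For a generator $u$ of weight $(\nu',\nu)$ let $s(u)\in\Z$ be twice the height of $\nu-\nu'$. By (\ref{R}) and (\ref{rtt}), $uu'$ equals a non-zero multiple of $u'u$ plus a combination of products of two generators on which $s$ takes values $s(u)+k$ and $s(u')-k$, with $k>0$. Give $u$ the filtration degree $L-s(u)^2$, where $L$ is large. For $s(u)\ge s(u')$ the additional terms have lower degree. So the associated graded algebra is a quotient of a quantum affine space, and $\F$ is noetherian.

A maximal counterexample to the second claim would not be $\U$-prime. It would then contain the product of two strictly larger proper invariant ideals, which is impossible.
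\end{proof}
\end{parag}

\section{Fusion rules for RE matrices}\label{sFus}
\begin{parag}
A prime algebra $\A$ embeds in its symmetric Martindale ring of quotients $Q$. We need the following properties, \cite[Section 10]{Pa}. No non-zero element of $Q$ is annihilated by a non-zero ideal $\mathfrak c\subset\A$. If a left module map $r\colon\mathfrak c\to\A$ and a right module map $l\colon\mathfrak c\to\A$ satisfy $r(u)v=u\,l(v)$, then $r(u)=ux$ for a unique $x\in Q$. The centralizer of $\A$ in $Q$ is the center $C$ of $Q$, and it is a field.

Let $\bar C$ be an algebraic closure of $C$, and put $\bar\A=Q\tp_C\bar C$. For $\A=\KK$, and for a matrix algebra over $\KK$, one has simply $\bar\A=\A$ and $\bar C=\KK$.

By Subsection \ref{blocks}, after zero blocks are discarded, the next theorem applies to RE data in arbitrary modules.
\begin{thm}[Fusion rules]\label{main}
Let $\{K^a\}_{a\in I}$ be an RE data of non-zero matrices whose entries generate a prime algebra $\A$. There is exactly one adapted partial symmetry $\tau$, the \emph{type} of the data, for which there exist a homomorphism $\psi\colon\tilde\Oc_\tau\to\bar\A$ and elements $c_a\in\bar C^\times$ such that
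$$K_\mu:=\psi(\K_\mu)\ne0\quad(\mu\in\Lambda^+),\qquad K^a=c_aK_{\la_a}\quad(a\in I).$$
The $K_\mu$ form an RE data, and for every word $\ba=a_1\ldots a_n$ of degree $d$,
\begin{equation}\label{fusion}
K^\ba=c_{a_1}\cdots c_{a_n}\bigoplus_{\mu:\,(d,\mu)\in M_\tau}K_\mu\tp\theta_\ba|_{X_\ba^\mu}.
\end{equation}
Every adapted partial symmetry is the type of some RE data.
\end{thm}
\begin{proof}
Let $\ip$ be the largest invariant ideal in the kernel of the surjection (\ref{pi}). It is $\U$-prime, because $\A$ is prime and the twist does not affect products of invariant ideals. By Theorem \ref{primes}, $\ip=\ip_\tau$ with $\tau$ adapted. So $\pi$ is defined on $\tilde\B_\tau$ and kills no non-zero invariant ideal of it. We extend $\pi$ to the twist of the algebra
$$\D=\bigoplus_{(d,\mu)\in\Gamma_\tau,\ \mu\in\Lambda^+}t^dW_\mu\ \supset\ \B_\tau .$$

Let $x\in\D$, and let $t^dW_\mu$ run over the finitely many components involved in $x$. The products $W_\nu W_\mu=W_\mu W_\nu$ lie in the sum of the $W_{\nu+\eta}$, where $\eta$ is a weight of $V^J_\mu$. By Lemma \ref{span}, each $(d,\eta)$ is a difference of elements of $M_\tau$. So there is $(d',\nu)\in M_\tau$ such that all $(d'+d,\nu+\eta)$ lie in $M_\tau$. The invariant ideal $\ia_x\subset\B_\tau$ generated by $t^{d'}W_\nu$ satisfies $\ia_xx\subset\B_\tau$ and $x\ia_x\subset\B_\tau$, for either multiplication.

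From now on products are taken in $\tilde\D$. For $u,v\in\ia_x$ we have $\pi(ux)\pi(v)=\pi(u)\pi(xv)$. As $\A$ is prime, $\pi(u)\mapsto\pi(ux)$ and $\pi(v)\mapsto\pi(xv)$ are well defined on the non-zero ideal $\pi(\ia_x)$. Hence there is $\bar\pi(x)\in Q$ with
$$\pi(u)\bar\pi(x)=\pi(ux),\qquad u\in\ia_x .$$
This identity on any smaller non-zero invariant ideal already determines $\bar\pi(x)$. Testing on $u\in\ia_y\ia_x\ia_{x+y}$ and on $u\in\ia_y\ia_x\ia_{xy}$, for which $ux\in\ia_y$, shows that $\bar\pi$ is an algebra homomorphism. It extends $\pi$. It kills no component $t^dW_\mu$, since the product of that component with a suitable component of $\B_\tau$ contains a component of $\B_\tau$.

The $t^d$ with $(d,0)\in\Gamma_\tau$ are central units of $\tilde\D$, so $\bar\pi$ maps them to $C^\times$. As $\bar C^\times$ is divisible, this character extends to a character $d\mapsto c^d=\prod c_a^{d_a}$ of $\Z^{(I)}$. For $w\in W_\mu$ choose $d$ with $(d,\mu)\in\Gamma_\tau$ and put $\psi(w)=c^{-d}\bar\pi(t^dw)$. This does not depend on $d$ and is the required homomorphism.

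For any $\tau,\psi,c$ as in the statement, $\pi$ is the composition of $\Psi_\tau$ with $\psi$ and $t_a\mapsto c_a$. So (\ref{fusion}) follows from (\ref{pi}) and (\ref{prod}). Since all $K_\mu$ are non-zero, it also follows that $\ip=\ip_\tau$, which proves uniqueness.

Finally, given an adapted $\tau$, choose by Zorn's lemma an ideal of $\tilde\B_\tau$ maximal among those containing no component $t^dW_\mu$. It is prime, because the product of two components contains a third. The quotient carries an RE data of type $\tau$.
\end{proof}
\begin{corollary}\label{cor}
In the setting of Theorem \ref{main} the following hold.
\begin{enumerate}
\item[(i)] $K^\ba$ maps the simple submodule generated by $0\ne u\in X_\ba^\mu$ into the submodule generated by $\theta_\ba u$. This map is non-zero if and only if $\la(d)-\mu\in\N J$.
\item[(ii)] Every non-zero matrix on $V_\mu$ obtained by fusing and projecting to simple summands is a central multiple of $K_\mu$, whatever the word and the intertwiners.
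\item[(iii)] If $\la'_a=\la_a$ for all $a$, then every $K^\ba$ commutes with $\End_\U(X_\ba)$ if and only if $\phi=\id$.
\end{enumerate}
\end{corollary}
\begin{proof}
Use (\ref{fusion}) and Lemma \ref{dec}. If $\phi\ne\id$, Lemma \ref{span} gives $(d,\mu)\in M_\tau$ with $\phi\mu\ne\mu$.
\end{proof}
\begin{remark}
The type supplies the criterion missing in \cite{DKM}. Suppose that every simple factor of $\g$ acts non-trivially on some $V_{\la_a}$, and let $\Lambda$ be generated by the roots and the $\la_a$. Up to central factors, the data is an image over $\bar\A$ of the universal K-matrix of \cite{DKM}, for the group with weight lattice $\Lambda$, if and only if its type is $(\Lambda,\Pi,\id)$. In that case the condition $K_\mu\ne0$ is automatic, because $V_\mu\tp V_\mu^*$ contains the trivial module.
\end{remark}
\end{parag}

\begin{parag}
Here is a numerical solution with $\phi\ne\id$.
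\begin{example}
Let $\al,\bt$ be orthogonal simple roots of equal length. Let $V$ be the simple module whose lowest weight $\la_-$ is minus the sum of the two corresponding fundamental weights. Its lowest vector generates a $\U_{\{\al,\bt\}}$-module $Y\simeq\KK^2\tp\KK^2$. Let $\iota$ be the inclusion of $Y$ and $p$ the weight projection to $Y$. For $\gamma\notin\N\al+\N\bt$ we have $p\,\U^+_\gamma=0$ and $\U^-_{-\gamma}\iota=0$. So for $K=\iota kp$ both the RE and fusion reduce to those for $k\in\End(Y)$.

Let $r$ be the R-matrix of $\U_{\{\al\}}$ on $\KK^2\tp\KK^2$. After reversing the basis in the second factor of $Y$, the R-matrix on $Y\tp Y$ is proportional to $r_{13}r_{42}$. The operators $\si_1=\hat r_{13}$, $\si_2=\hat r_{34}$, $\si_3=\hat r_{42}$ represent the braid group $B_4$. For $k=\hat r$ the RE becomes $(\si_1\si_3\si_2)^2=(\si_2\si_1\si_3)^2$, and both sides equal the half twist $\delta$. The fused matrix is $(\si_1\si_3)^{-2}\delta$, which conjugates $\si_1$ to $\si_3$.

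Thus $K$ is an RE matrix of rank four whose fusion maps the submodules of $V\tp V$ with lowest weights $2\la_-+\al$ and $2\la_-+\bt$ non-trivially into each other. The projection of \cite{DKM} gives zero on both. The example exists in type $E_8$, where there are no diagram automorphisms.
\end{example}
\end{parag}

\begin{parag}[Arbitrary coefficients]
Put $\E_\ba=\sum_\tau\U\theta_\ba\U\subset\Hom(X_\ba,X'_\ba)$, the sum being over the partial symmetries with $\phi\la_a=\la'_a$ for all letters $a$ of $\ba$.
\begin{thm}\label{nilp}
Let $I$ be finite. There is $m$, depending only on the modules, with the following property. For every RE data, the algebra $\A$ generated by its entries has an ideal $\inn$ such that $\inn^m=0$ and, for all words $\ba$, the image of $K^\ba$ modulo $\inn$ lies in $\E_\ba\tp\A/\inn$.
\end{thm}
\begin{proof}
By Theorem \ref{primes} and (\ref{ker}),
\begin{equation}\label{N}
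\omega(T^\ba)\in\Nil\iff\omega(\E_\ba)=0 .
\end{equation}
Take $\inn=\pi(\Nil)$ and apply Proposition \ref{noeth}.
\end{proof}
Consider now a single RE matrix $K\in\End(V_\la)\tp\A$, and write $K^{(n)}$ and $\E_n$ for the word of length $n$. Let $\Pi_0$ be the set of simple roots orthogonal to $\la$. We say that a property of $K^{(n)}$ holds \emph{stably} if there is $n_0$ such that it holds for all $n\ge n_0$, all algebras $\A$ and all RE matrices $K$.
\begin{thm}\label{stable}
\begin{enumerate}
\item[(i)] Let $\la$ be regular. Then $K^{(n)}\in\E_n\tp\A$ holds stably if and only if $(\la,\al)\ne(\la,\bt)$ for any two simple roots $\al,\bt$ of different lengths.
\item[(ii)] Let $\la$ be regular or $\g$ simply laced. Then $K^{(n)}$ stably commutes with $\End_\U(V_\la^{\tp n})$ if and only if both of the following hold:
\begin{enumerate}
\item[(a)] the numbers $(\la,\al)$, $\al\in\Pi\setminus\Pi_0$, are pairwise distinct;
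\item[(b)] for each $\al\in\Pi\setminus\Pi_0$, the connected component of $\al$ in $\Pi_0\cup\{\al\}$ is of type $A$ and has $\al$ as an end.
\end{enumerate}
These conditions are sufficient for all $\g$ and $\la$.
\end{enumerate}
\end{thm}
\noindent
The proof occupies the Appendix. It shows in particular that for $\g=so_5$ and $(\la,\al)=(\la,\bt)=2$, the ideal $\inn$ of Theorem \ref{nilp} is needed for every $n\ge2$.
\end{parag}

\section{Concluding remarks}
The theorem of \cite{DKM} holds over any quasitriangular Hopf algebra. Its refinement cannot: for $q=1$ every numerical matrix solves the RE, and its tensor powers need not respect submodules. For $q$ not a root of unity, Theorem \ref{primes} is a rigidity statement in the spirit of the description of tensor autoequivalences of $\U$-modules by Neshveyev and Tuset \cite{NT}. Once invertibility is dropped, diagram automorphisms give way to partial symmetries.

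By Subsection \ref{braid} below, Theorem \ref{stable} is a Schur--Weyl duality on the whole of $V_\la^{\tp n}$ for large $n$. The commutant of the braid group is $\E_n$ under the condition in (i), and it is the image of $\U$ under the conditions in (ii). For real $q>0$ the operators $\hat R$ are self-adjoint, so in the latter case they generate $\End_\U(V_\la^{\tp n})$. This applies to every regular $\la$ with distinct $(\la,\al)$, however large the multiplicities in $V_\la\tp V_\la$ are. The failure of (b) for the minuscule modules of $E_6$ and $E_7$ agrees with the additional generator found by Wenzl \cite{We}.

Several questions are not settled here. The numbers $m$ and $n_0$ come from the noetherian property and are not explicit. We have no criterion in (i) for singular weights, and in (ii) only a sufficient one for singular weights outside the simply laced case. We also do not list the characters of $\tilde\Oc_\tau$, to which Theorem \ref{main} reduces the classification of numerical solutions.

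\section{Appendix: proof of Theorem \ref{stable}}
\begin{parag}\label{braid}
Let $V=V_\la$. Let $\F$ be the FRT algebra of one matrix $T\in\End(V)\tp\F$, and $f=\langle\xi_\la,Tv_\la\rangle$. Put $\iq=\ip_\tau$ for $\tau=(P,\Pi,\id)$. Then $(\F/\iq)_n$ is the sum of the bimodules $V^*_\mu\tp V_\mu$ with $V_\mu\subset V^{\tp n}$, each taken once.

By (\ref{pi}) it suffices to test both properties on $T^{(n)}$, which is the fusion of an RE matrix over $\tilde\F$. By (\ref{N}) and (\ref{ker}), the property in (i) holds stably if and only if $\dim\Nil<\infty$, and that in (ii) if and only if $\dim\iq<\infty$.

The relations of $\F_n$ say precisely that $T^{(n)}$ commutes with the operators $\hat R_{i,i+1}$. So the images of $T^{(n)}$ under linear functionals on $\F_n$ are exactly the operators commuting with the braid group $B_n$.
\end{parag}

\begin{parag}[Necessity]
Suppose $\al\ne\bt$ and $(\la,\al)=(\la,\bt)=k\ne0$. Write $v=v_\la$. By (\ref{R}),
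\begin{align*}
R(v\tp F_\al v)&=q^{(\la,\la)-k}\,v\tp F_\al v,\\
R(F_\al v\tp v)&=q^{(\la,\la)-k}\bigl(F_\al v\tp v+(q^k-q^{-k})\,v\tp F_\al v\bigr),
\end{align*}
and the same formulas hold for $\bt$. Define $\si\in\End(V^{\tp n})$ on the weight space $n\la-\al$ by replacing the factor $F_\al v$ with $F_\bt v$, and let it kill the other weight spaces. Then $\si$ commutes with $B_n$.

For $n\ge2$ there is a non-zero singular vector of weight $n\la-\al$. The operator $\si$ sends it to a non-zero vector in the sum of the isotypic components $n\la$ and $n\la-\bt$. So $\si$ does not commute with all intertwiners, and (a) is necessary in (ii). Elements of $\E_n$ map the isotypic component $n\la-\al$ into the sum of the components $n\la-\al'$ with $\al'\in\Pi$, $|\al'|=|\al|$. So $\si\notin\E_n$ if $|\bt|\ne|\al|$, which proves necessity in (i).

Condition (b) is empty for regular $\la$. If $\g$ is simply laced and (b) fails, then $\Pi_0\cup\{\al\}$ contains two different chains $J,J'$ of equal length starting at $\al$. The bijection $J\to J'$ together with $\la\mapsto\la$ preserves scalar products, so it defines an adapted $\tau$ with $\phi\ne\id$. By Lemma \ref{span} there is $(n,\mu)\in M_\tau$ with $\phi\mu\ne\mu$. Adding $(1,\la)$ gives such a pair for every larger $n$. Then $\theta_\la^{\tp n}$ commutes with $B_n$ but does not preserve isotypic components.
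\end{parag}

\begin{parag}\label{fin}
For sufficiency we first show that an invariant ideal $\ia\subset\Tor_f$ is finite dimensional. Assume $\ia\neq0$. It is finitely generated as a right ideal, so its left annihilator contains a power of $f$. By Lemma \ref{reg}, every $\U$-prime ideal containing this annihilator contains $f$, and hence the ideal $\F_+$ spanned by positive degrees. By Proposition \ref{noeth}, $\F_+^j\ia=0$ for some $j$. Since $\ia$ is finitely generated as a left ideal, the claim follows.

Below we apply Section \ref{sLoc} to $\B=\F/\Tor_f$. Here $\la'=\la$ and $\chi(T)=fS$.
\end{parag}

\begin{parag}[Sufficiency in (i)]
As $\la$ is regular, Corollary \ref{full} applies. Choose a basis of $V$ consisting of monomials in the $F_\al$ applied to $v_\la$. Define a matrix $S(\zeta)$, polynomial in commuting variables $\zeta_{\bt\al}$, by substituting $\sum_\bt\zeta_{\bt\al}F_\bt$ for each $F_\al$ in the basis vectors. By (\ref{z}), $S=S(z)$.

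Let $h=\omega(T^{(n)})$ be a top vector of $\Nil$, with $\omega$ a weight vector. Its image in $\B$ is $f^n\Phi(z)$, where $\Phi(\zeta)=\omega(S(\zeta)^{\tp n})$. Consider a monomial in the $\zeta_{\bt\al}$ which does not vanish at $z$, and let $G$ be the set of pairs $(\bt,\al)$ occurring in it. For such a pair $(\la,\bt)=(\la,\al)$ by (\ref{bal}), hence $|\bt|=|\al|$ by hypothesis. For two different pairs, Lemma \ref{top} applied to the top vectors $f^kz_{\bt\al}$ and $f^kz_{\bt'\al'}$, with $k$ large, gives $(\bt,\bt')=(\al,\al')$. Therefore $\la\mapsto\la$ and $\al\mapsto\bt$, for $(\bt,\al)\in G$, define a partial symmetry $\tau$.

Set the variables outside $G$ to zero. By (\ref{theta}), $\Phi$ becomes a multiple of $\omega(\theta_\la^{\tp n})$, which is zero by (\ref{N}). So our monomial does not occur in $\Phi$. Hence $\Phi(z)=0$ and $h\in\Tor_f$. Thus $\Nil\subset\Tor_f$, and Subsection \ref{fin} applies.
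\end{parag}

\begin{parag}[Sufficiency in (ii)]
We use mixed Schur--Weyl duality in the following form, \cite{DDS}. If $Y$ is the vector representation of $\U_q(sl_k)$, then the algebra of intertwiners of $Y^{\tp r}\tp(Y^*)^{\tp s}$ is generated by the intertwiners of pairs of neighbouring factors.

Assume (a) and (b), and put $\U_0=\U_{\Pi_0}$. The level one part of $V$ is the sum of the modules $Y_\al=\U_0F_\al v_\la$, $\al\notin\Pi_0$. By (b), each $Y_\al$ is trivial, or is the vector representation of one type $A$ factor of $\U_0$, or is the dual of such. By Lemma \ref{level}, (\ref{bal}) and (a), the matrix $S$ commutes with the weight projection to $Y_\al$. Its blocks $S^\al\in\End(Y_\al)\tp Z$ are $\U_0$-covariant, and their entries generate $Z$ together with $f^{\pm1}$.

Projecting $RS_1S_2=S_2S_1R$ to $Y_\al\tp Y_\bt$ gives
$$R^0S^\al_1S^\bt_2=S^\bt_2S^\al_1R^0,$$
where $R^0$ is the R-matrix of $\U_0$. So $Z$ is spanned by the entries of the matrices
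\begin{equation}\label{ord}
f^nS^{\al_1}_1\cdots S^{\al_j}_j,\qquad n\in\Z,\quad\al_1\le\ldots\le\al_j,
\end{equation}
for any fixed order on $\Pi\setminus\Pi_0$. Choose an order in which the roots attached to the same factor of $\U_0$ are consecutive, with vector representations before their duals.

The matrix $S^\al_1S^\bt_2$ commutes with $R^0_{21}R^0$. If $\al$ and $\bt$ are attached to the same factor, $Y_\al\tp Y_\bt$ has two simple summands. The eigenvalues of $R^0_{21}R^0$ on them are different, because the classical Casimir eigenvalues are different and $q$ is not a root of unity. So $S^\al_1S^\bt_2$ commutes with all intertwiners of $Y_\al\tp Y_\bt$. By the duality just quoted, (\ref{ord}) commutes with $\End_{\U_0}(Y_{\al_1}\tp\cdots\tp Y_{\al_j})$. Hence in the span of its entries the top vectors for $\U_0$ have weights of the form $(\mu,\mu)$, each with multiplicity at most one.

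These entries have degree $n$, and both components of their weights are congruent to $n\la-\sum\al_i$ modulo $\Z\Pi_0$. So a given degree and weight arise from at most one matrix (\ref{ord}). All top vectors of $\B$ lie in $Z$. It follows that $\B_n$ is a multiplicity free sum of bimodules $V_\mu^*\tp V_\mu$, necessarily with $V_\mu\subset V^{\tp n}$.

By Lemma \ref{reg}, $\Tor_f\subset\iq$, so $\B_n$ maps onto $(\F/\iq)_n$, which contains every such bimodule. Therefore $\iq=\Tor_f$, and $\iq$ is finite dimensional by Subsection \ref{fin}. \qed
\end{parag}

\end{document}
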